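\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\0}{\mathbf{o}}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}

\title{A reflection proof of the giant component theorem
for planar soft random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the planar random connection model with a nonincreasing
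connection function of finite range, at a supercritical intensity,
and restrict it to a large square. Penrose proved that the fraction
of vertices in the largest component tends to the percolation
probability, and that the fraction in the second largest tends to
zero. We give a short proof of this, with no renormalization and no
box-crossing estimates. It rests on the observation that a path
subtending a right angle at a point, together with three mirror
images, surrounds that point.

AMS classifications: 60K35, 60D05, 05C80.
\end{abstract}

\section{Introduction and statement of results}

Fix a nonincreasing function $\phi:[0,\infty)\to[0,1]$. The random
graph $G(\cX)$ on a locally finite set $\cX\subset\R^2$ is formed by
joining each pair of points $x,y$, independently, with probability
$\phi(\|x-y\|)$, the norm being Euclidean. Write $\cH_\la$ for a
Poisson process in $\R^2$ of constant intensity $\la>0$, and put
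$\Lambda_s:=[-s/2,s/2]^2$. Then $G(\cH_\la)$ is the \emph{random
connection model}, and $G(\cH_\la\cap\Lambda_s)$ is the \emph{soft
random geometric graph}. The numbers of vertices in the largest and
second largest components of the latter are denoted by $L_{1,s}$ and
$L_{2,s}$, a missing component counting as zero.

For $k\in\N\cup\{\infty\}$, let $\theta_k(\la)$ be the probability
that the component of the origin $\0$ in $G(\cH_\la\cup\{\0\})$ has at
least $k$ vertices. The \emph{percolation probability} is
$\theta(\la):=\theta_\infty(\la)=\lim_{k\to\infty}\theta_k(\la)$, and
the \emph{critical intensity} is
$\la_c:=\inf\{\la>0:\theta(\la)>0\}$.

The following two theorems are due to Penrose \cite{Pgiant}, who
states them with convergence in probability. Our subject is the
second. The first is included because it takes only one more line.

\begin{Theorem}\label{t:sub}
If $\theta(\la)=0$, then $s^{-2}L_{1,s}\to0$ in $L^1$ as $s\to\infty$.
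\end{Theorem}

\begin{Theorem}\label{t:main}
Assume that $0<\sup\{r>0:\phi(r)>0\}<\infty$ and that $\la>\la_c$.
Then, as $s\to\infty$,
\[
s^{-2}L_{1,s}\to\la\theta(\la)
\qquad\text{and}\qquad
s^{-2}L_{2,s}\to0
\]
in $L^1$, and hence in probability.
\end{Theorem}

For $\phi=\mathbf{1}_{[0,1]}$ these results appear in \cite{Pbook}.
For $\phi=p\mathbf{1}_{[0,1]}$, Lichev, Lodewijks, Mitsche and
Schapira \cite{LLMS} obtain almost sure convergence for the largest
component. The $L^1$ law of large numbers is now known in higher
dimensions too (K\"upper and Penrose \cite{KP}), by way of a continuum
Grimmett--Marstrand theorem \cite{Pslab}. Our argument is planar and,
like that of \cite{Pgiant}, leaves aside $\la=\la_c$ and connection
functions of unbounded range.

The proof in \cite{Pgiant} adapts the method of Duminil-Copin,
Sidoravicius and Tassion \cite{DST}. It selects a scale at which three
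paths can be steered so as to force a crossing, glues the paths by
counting their contacts, and then passes to large squares by
stochastic domination and a Peierls argument. We replace all of this
by one estimate, Proposition~\ref{p:two}, which joins two disks at
\emph{any} large distance. A path from $x$ to the line through $y$
perpendicular to $xy$ subtends a right angle at $y$, so its four
reflections surround $y$. An independent cluster growing from near $y$
to infinity must cross one of them. By symmetry and positive
association it is very likely to cross the path itself, and sprinkling
turns that crossing into a connection. Since the estimate holds at the
scale of the whole square, a bounded number of applications links any
given part of the square to the centre.

The ingredients have a long history. Reflecting an explored path is a
device from the Russo--Seymour--Welsh theory \cite{Russo,SW}, as is the
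square root trick. Lemma~\ref{l:sprinkle} is a continuum form of the
sprinkling argument of Grimmett and Marstrand \cite{GM}; for a closely
related lattice statement see \cite[Section~4]{DERST}. The upper bound
in Section~\ref{s:upper}, and the use of uniqueness to join paths at a
disk in Section~\ref{s:giant}, are essentially as in \cite{Pgiant}.
The contribution here is the direct route to Proposition~\ref{p:two}.

\section{Proof of theorems}

\subsection{Preliminaries}

We write $D_r(x)$ for the closed disk with centre $x$ and radius $r$,
and $D_r:=D_r(\0)$. The graph on a subset of a point process is always
the induced subgraph. The notation $A\lr B$ in $G(\cX)$ means that some
path in $G(\cX)$, possibly a single vertex, starts in $A$ and ends in
$B$, and $A\nlr B$ is its negation. An event is \emph{decreasing} if it
is preserved by deleting vertices and edges.

Besides the Mecke formula and the marking theorem for Poisson processes
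\cite[Chapters 4 and 5]{LP}, we quote two classical facts.

\begin{Lemma}[Harris--FKG inequality; see \cite{HHLM}]\label{l:fkg}
Decreasing events $E,F$ for $G(\cH_\la)$ satisfy
$\Pr[E\cap F]\ge\Pr[E]\,\Pr[F]$.
\end{Lemma}

\begin{Lemma}[Uniqueness; see {\cite[Chapter 6]{MR}}]\label{l:uniq}
If $\phi$ has finite range and $\theta(\la)>0$, then almost surely
$G(\cH_\la)$ has exactly one infinite component.
\end{Lemma}

We also need the usual description of what remains after a cluster has
been explored (compare \cite{MPS,HHLM}). Given a Borel set $A$ and a
finite set of vertices $\cX$, call a further vertex \emph{attached to}
$(A,\cX)$ if it lies in $A$ or has a neighbour in $\cX$. For a new
vertex at $z$ this has probability
\[
q_{A,\cX}(z):=1-\mathbf{1}\{z\notin A\}
\prod_{v\in\cX}\bigl(1-\phi(\|z-v\|)\bigr).
\]

\begin{Lemma}\label{l:explore}
Let $\mu>0$, let $\Omega$ be a disk, and let $\cC$ be the set of
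vertices connected to $A$ in $G(\cH_\mu\cap\Omega)$. Given the graph
$G(\cC)$, the other points of $\cH_\mu\cap\Omega$ form a Poisson
process on $\Omega$ of intensity $\mu(1-q_{A,\cC})$, and the edges
among them have their usual law.
\end{Lemma}

\begin{proof}
A set $\cX\subset\cH_\mu\cap\Omega$ equals $\cC$ if and only if each of
its points is connected to $A$ in $G(\cX)$ and no other vertex is
attached to $(A,\cX)$. On summing over $\cX$, the multivariate Mecke
formula replaces the other vertices by an independent copy of
$\cH_\mu\cap\Omega$. By the marking theorem, the attached and
unattached points of that copy are independent Poisson processes.
Requiring the first to be empty leaves the second, which has intensity
$\mu(1-q_{A,\cX})$. Neither condition involves the edges within the
copy.
\end{proof}

\subsection{The subcritical case and the upper bound}\label{s:upper}

For $k\in\N\cup\{\infty\}$, let $N_{s,k}$ count the points of
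$\cH_\la\cap\Lambda_s$ whose component in $G(\cH_\la)$ has at least $k$
vertices. The Mecke formula gives
\begin{equation}\label{e:mecke}
\E N_{s,k}=\la s^2\theta_k(\la).
\end{equation}
For finite $k$ we have $L_{1,s}\le L_{1,s}+L_{2,s}\le N_{s,k}+2k$.

\begin{proof}[Proof of Theorem \ref{t:sub}]
By the above, $\limsup_{s\to\infty}s^{-2}\E L_{1,s}\le\la\theta_k(\la)$
for every $k\in\N$, and $\theta_k(\la)\to0$ as $k\to\infty$.
\end{proof}

For the rest of the paper the hypotheses of Theorem~\ref{t:main} are in
force, and the unit of length is chosen so that
$\sup\{r>0:\phi(r)>0\}=1$. Thus edges have length at most $1$, and
$\phi(1/\sqrt2)>0$.

Fix $k\in\N$ and cut the plane into unit squares. The contribution of
each square to $N_{s,k}$ is at most the number of Poisson points in it,
and is determined by the graph within distance $k$ of it. Hence
$\mathrm{Var}\,N_{s,k}=O(s^2)$, and \eqref{e:mecke} yields
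\[
\E\bigl(L_{1,s}+L_{2,s}-\la\theta(\la)s^2\bigr)^+
\le\la s^2\bigl(\theta_k(\la)-\theta(\la)\bigr)+2k+O(s).
\]
As $k$ is arbitrary,
\begin{equation}\label{e:upper}
\E\bigl(L_{1,s}+L_{2,s}-\la\theta(\la)s^2\bigr)^+=o(s^2).
\end{equation}

\subsection{Connecting two disks}

Fix $\eta$ with $0<\eta\le\phi(1/\sqrt2)$, small enough that
$\mu:=(1-\eta)\la>\la_c$. Realize $\cH_\la$ as the union of $\cH_\mu$
and an independent Poisson process $\cH'$ of intensity $\eta\la$. Put
\[
\delta_K:=\Pr[\text{no infinite component of $G(\cH_\mu)$
has a vertex in $D_K$}].
\]
By Lemma~\ref{l:uniq}, $\delta_K\to0$ as $K\to\infty$.

\begin{Proposition}\label{p:two}
If $K\ge1$ and $x,y\in\R^2$ are at distance $r\ge5K$, then
\[
\Pr\bigl[D_{K+1}(x)\nlr D_{K+1}(y)\text{ in }
G(\cH_\la\cap D_{4r}(y))\bigr]\le2\delta_K^{\eta^2/4}.
\]
\end{Proposition}

The proof uses two lemmas. For a curve $\Gamma$, let $\Gamma^+$ be the
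set of points at distance at most $1/2$ from $\Gamma$.

\begin{Lemma}[Reflection]\label{l:reflect}
Let $\Gamma$ be a deterministic polygonal curve in
$D_R(y)\setminus D_K(y)$ that meets each of two perpendicular lines
through $y$. Then
\[
\Pr\bigl[D_K(y)\nlr\Gamma^+\text{ in }G(\cH_\mu\cap D_{R+1}(y))\bigr]
\le\delta_K^{1/4}.
\]
\end{Lemma}

\begin{proof}
We may take $y=\0$ and the lines to be the coordinate axes. Let
$\Gamma_1,\dots,\Gamma_4$ be the images of $\Gamma$ under the maps
$(a,b)\mapsto(\pm a,\pm b)$, and let $E_i$ be the event that
$D_K\nlr\Gamma_i^+$ in $G(\cH_\mu\cap D_{R+1})$. These four events are
decreasing and equally likely.

Suppose that an infinite component has a vertex in $D_K$. Follow a path
from this vertex up to its first vertex outside $D_R$; this path stays
in $D_{R+1}$. Draw its edges as segments and prefix the segment from
$\0$ to its first vertex, obtaining a curve $\Pi$. Now fold the plane by
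$(a,b)\mapsto(|a|,|b|)$, so that $D_R$ becomes a quarter disk. The image
of $\Gamma$ joins the two straight sides of the quarter disk, while the
image of $\Pi$ runs from its corner to its arc. The two images therefore
meet, which says that $\Pi$ meets some $\Gamma_i$. Since $\Gamma_i$
avoids $D_K$, it meets an edge of the path, and one end of that edge
lies in $\Gamma_i^+$. So $E_i$ fails.

Consequently, by Lemma~\ref{l:fkg},
$\Pr[E_1]^4\le\Pr[E_1\cap\dots\cap E_4]\le\delta_K$.
\end{proof}

The next lemma says that if an independent copy of $G(\cH_\mu)$ is
likely to bring $B$ close to the cluster of $A$, then $A$ and $B$ are
likely to be connected at intensity $\la$.

\begin{Lemma}[Sprinkling]\label{l:sprinkle}
Let $\Omega$ be a disk and let $A,B\subset\Omega$ be Borel sets. For
deterministic Borel $S\subset\R^2$ put
$h(S):=\Pr[B\nlr S\text{ in }G(\cH_\mu\cap\Omega)]$. Let $\cC$ be the
set of vertices connected to $A$ in $G(\cH_\mu\cap\Omega)$, and let
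$W:=A\cup\bigcup_{v\in\cC}D_{1/\sqrt2}(v)$. Then, almost surely,
\[
\Pr\bigl[A\nlr B\text{ in }G(\cH_\la\cap\Omega)\bigm|G(\cC)\bigr]
\le h(W)^{\eta^2}.
\]
\end{Lemma}

\begin{proof}
Condition on $G(\cC)$. Set $q:=q_{A,\cC}$ and
$T:=\{z\in\Omega:q(z)\ge\eta\}$. By the choice of $\eta$, the set $T$
contains $W\cap\Omega$. Let $\cP$ consist of the points of
$\cH_\la\setminus\cC$ in $\Omega\setminus T$, together with those points
of $\cH'\cap T$ that are attached to $(A,\cC)$. By
Lemma~\ref{l:explore} and the marking theorem, $\cP$ is a Poisson
process with intensity
\[
\mu(1-q)+\eta\la\ge\mu\quad\text{on }\Omega\setminus T,
\qquad\qquad
\eta\la q\ge\eta^2\mu\quad\text{on }T,
\]
and the edges within $\cP$ have their usual law. Every point of
$\cP\cap T$ is connected to $A$ in $G(\cH_\la\cap\Omega)$. Hence the
probability to be bounded is at most $f(\eta^2)$, where
\[
f(t):=\Pr[B\nlr T\text{ in }G(\cP_t)]
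\]
and $\cP_t$ is Poisson with intensity $\mu$ on $\Omega\setminus T$ and
$t\mu$ on $T$.

Let $\cD$ be the set of vertices connected to $B$ in
$G(\cP_t\setminus T)$. Then $B\nlr T$ exactly when no point of
$\cP_t\cap T$ is attached to $(B,\cD)$. Thus $f(t)=\E\,e^{-tY}$, where
$Y:=\mu\int_Tq_{B,\cD}(z)\,dz$ has a law that does not depend on $t$.
Jensen's inequality now gives
$f(\eta^2)\le f(1)^{\eta^2}=h(T)^{\eta^2}\le h(W)^{\eta^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
We may take $y=\0$ and $x=(r,0)$. Let $E$ be the event that
$G(\cH_\mu\cap D_{2r}(x))$ contains a path from $D_K(x)$ to the left
half-plane $(-\infty,0)\times\R$. The segment with ends
$(-1,\pm(r+1))$ subtends a right angle at $x$. Applying
Lemma~\ref{l:reflect} to it, with centre $x$ and
$R=\sqrt2(r+1)\le2r-1$, we get $\Pr[E^c]\le\delta_K^{1/4}$.

Now use the notation of Lemma~\ref{l:sprinkle} with $\Omega=D_{4r}$,
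$A=D_{K+1}(x)$ and $B=D_{K+1}$. The event $E$ is determined by
$G(\cC)$. Condition on $G(\cC)$, suppose that $E$ occurs, and pick a
path as in its definition. Let $\Gamma$ be the polygonal curve that goes
straight from $x$ to the first vertex of this path and then follows it.
Then $\Gamma$ lies in $D_{3r}$ and meets both coordinate axes. Moreover
$\Gamma^+\subset W$. Indeed, the initial segment lies in $D_K(x)$, and
a point within $1/2$ of an edge is within $1/\sqrt2$ of one of its
ends.

If $\Gamma$ meets $D_K$, then the path has a vertex in $B$, and $A\lr B$
already. If not, Lemma~\ref{l:reflect} with centre $\0$ and $R=3r$
gives $h(W)\le\delta_K^{1/4}$, so by Lemma~\ref{l:sprinkle} the
conditional probability that $A\nlr B$ in $G(\cH_\la\cap\Omega)$ is at
most $\delta_K^{\eta^2/4}$. Altogether the probability that $A\nlr B$
is at most $\delta_K^{1/4}+\delta_K^{\eta^2/4}\le2\delta_K^{\eta^2/4}$.
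\end{proof}

\subsection{The giant component}\label{s:giant}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\cI$ be the vertex set of the infinite component of $G(\cH_\la)$,
and let $z$ be its point nearest to $\0$. Let $\cM_s$ be the set of
points of $\cI\cap\Lambda_s$ that are not connected to $z$ in
$G(\cH_\la\cap\Lambda_s)$ (all of them, if $z\notin\Lambda_s$). Then
\begin{equation}\label{e:miss}
L_{1,s}\ge N_{s,\infty}-\#\cM_s.
\end{equation}
We claim that for each fixed $u\ne\0$ in the interior of $\Lambda_1$,
\begin{equation}\label{e:claim}
X_s(u):=\#\bigl(\cM_s\cap D_1(su)\bigr)\to0
\quad\text{in probability as }s\to\infty.
\end{equation}

To prove this, choose $m\in\N$ with $D_{4/m}(tu)\subset\Lambda_1$ for
all $t\in[0,1]$. Put $x_j:=jsu/m$ for $0\le j\le m$. Consecutive points
are at distance $r:=s\|u\|/m$, and $D_{4r}(x_j)\subset\Lambda_s$ for
all $j$. Fix $K\ge1$ and consider the following events.
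\begin{itemize}
\item $F_j$, for $1\le j\le m$: there is a path from
$D_{K+1}(x_{j-1})$ to $D_{K+1}(x_j)$ in $G(\cH_\la\cap\Lambda_s)$.
\item $U_j$, for $0\le j\le m$: any two vertices in $D_{K+1}(x_j)$ that
are both connected in $G(\cH_\la)$ to the complement of $D_{r/2}(x_j)$
are connected to each other in $G(\cH_\la\cap D_r(x_j))$.
\end{itemize}
For large $s$, Proposition~\ref{p:two} gives
$\Pr[F_j^c]\le2\delta_K^{\eta^2/4}$. Also $\Pr[U_j]=\Pr[U_0]\to1$ as
$s\to\infty$. Indeed, $D_{K+1}$ contains finitely many vertices. Those
outside $\cI$ have bounded components, and those in $\cI$ are joined to
one another by finitely many finite paths. So almost surely $U_0$ holds
for all large $r$.

Suppose that $r>2(K+1)$ and that all these events occur. The path given
by $F_j$ leaves both $D_{r/2}(x_{j-1})$ and $D_{r/2}(x_j)$. The events
$U_j$ therefore place all $m$ paths, and all points of $\cI$ in
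$D_{K+1}\cup D_{K+1}(su)$, in a single component of
$G(\cH_\la\cap\Lambda_s)$. If also $z\in D_{K+1}$, then $X_s(u)=0$.
Hence
\[
\limsup_{s\to\infty}\Pr[X_s(u)>0]
\le2m\delta_K^{\eta^2/4}+\Pr[\|z\|>K+1].
\]
Since $m$ does not depend on $K$, letting $K\to\infty$ proves
\eqref{e:claim}.

Each $X_s(u)$ is bounded by a Poisson variable of mean $\la\pi$, so
\eqref{e:claim} implies that $\E X_s(u)\to0$, boundedly. For $s\ge2$, a
unit disk centred in $\Lambda_s$ meets $\Lambda_s$ in area at least
$\pi/4$. By Fubini's theorem and dominated convergence,
\[
\E\,\#\cM_s\le\frac{4s^2}{\pi}\int_{\Lambda_1}\E X_s(u)\,du=o(s^2).
\]
Writing $a_s:=\la\theta(\la)s^2$, we deduce from \eqref{e:miss} and
\eqref{e:mecke} that $a_s-\E L_{1,s}\le o(s^2)$. Together with
\eqref{e:upper}, this gives
\begin{align*}
\E|L_{1,s}-a_s|&=2\,\E(L_{1,s}-a_s)^++(a_s-\E L_{1,s})\le o(s^2),\\
\E L_{2,s}&\le\E(L_{1,s}+L_{2,s}-a_s)^++(a_s-\E L_{1,s})\le o(s^2),
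\end{align*}
which is the assertion of the theorem.
\end{proof}

\end{document}
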